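\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of $\Gamma$-convergence for normalized graph Dirichlet energies on intersecting manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
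\maketitle

\begin{abstract}
We give a short proof of the $\Gamma$-convergence and compactness theorems of Bungert and Slep\v{c}ev for normalized graph Dirichlet energies on random samples of two intersecting manifolds, whose dimensions may differ. The graph energy is rewritten exactly as a nonlocal energy. One smoothing operator then gives compactness, the sharp lower bound and the trace condition, and one formula gives recovery sequences in all dimensions and codimensions. We use Chernoff's bound and textbook facts on Sobolev spaces, and assume no convergence result for a single manifold. The proof also allows tangential intersections, densities that are only continuous, and all bandwidths above the connectivity scale.
\end{abstract}

\noindent\textbf{MSC2020 classes.} 49J45, 49J55, 60D05, 62G20

\tableofcontents

\section{Introduction}

\subsection{Motivation and discussion}

The classes in a data set may overlap and may have different intrinsic dimensions. A basic model for this is a random sample from the union of two manifolds $\M_1,\M_2\subset\R^N$ of dimensions $d_1\le d_2$, in which points within distance $\eps$ are joined by an edge. Bungert and Slep\v{c}ev \cite{BS} proved that the normalized Dirichlet energy of this graph $\Gamma$-converges to a sum of weighted Dirichlet energies, one for each manifold. The two summands are independent unless the intersection is a hypersurface in both manifolds, in which case the traces must match. This theorem and the accompanying compactness theorem are the basis of their spectral convergence result for the normalized graph Laplacian.

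The proof in \cite{BS} treats a nonlocal continuum energy first and then repeats the analysis on the graph. It imports $\Gamma$-convergence on a single manifold, rates for $\infty$-optimal transport, and uniform consistency of kernel density estimators. Compactness is obtained by an induction over strips around the intersection. The upper bound has three cases, the hardest of which uses a logarithmic transition layer and the Cheeger--Colding segment inequality.

We prove both theorems without these tools, using four observations.
\begin{enumerate}
\item \emph{Only one limit is needed.} Send each point of $\M_1\cup\M_2$ to a nearby sample, and correct the masses by a weight close to one. The graph energy becomes exactly a nonlocal energy with a slightly perturbed kernel, and the problem becomes deterministic.
\item \emph{Concentration is excluded in one step.} The $L^2$ mass that could concentrate at the intersection is a sum over the edges between the manifolds. Moving each term to the endpoint in $\M_1$, where degrees behave well, costs a factor two and an error $O(\eps^2)$.
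\item \emph{The trace condition comes from the same smoothing as the lower bound.} We smooth on each manifold separately and compare the two results on the intersection. Their difference is an average over edges between the manifolds.
\item \emph{No transition layer is needed.} For a dense class of limits, a recovery sequence is
\[
\sqrt{\deg}\,\big(\eps^{-d_1/2}\phi+\eps^{-d_2/2}\psi\big),
\]
where $\phi,\psi$ are fixed smooth functions on $\R^N$ and $\psi$ vanishes near $\M_1$. The edges between the manifolds see only the Lipschitz function $\phi$. If $d_1<d_2$, the term containing $\phi$ is negligible on $\M_2$.
\end{enumerate}
None of these steps involves the angle between the manifolds, so the nondegeneracy hypothesis of \cite{BS} can be dropped. We do not revisit the deduction of spectral convergence, or the results of \cite{BS} on unnormalized energies.

\paragraph{Outline.}
Section~\ref{sec:setup} gives the setting and states the two theorems. Section~\ref{sec:nonlocal} proves their deterministic, nonlocal version, and Section~\ref{sec:graphs} transfers it to the graph. The appendix contains two short lemmas, on $TL^2$ convergence and on approximation by smooth functions.

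\subsection{Related literature}

\subsubsection{Graph Laplacians}

The $TL^p$ approach to continuum limits on point clouds is due to Garc\'ia Trillos and Slep\v{c}ev \cite{GTS16,GTS18}; see Laux and Lelmi \cite{LL} for Dirichlet energies on a manifold. Two of our tools come from the study of a single manifold. The smoothing operator of Lemma~\ref{lem:smooth} was introduced by Burago, Ivanov and Kurylev \cite{BIK14}, and adapted to general profiles and densities in \cite{GGHS}. Lemma~\ref{lem:cells} is the auxiliary density construction of Calder and Garc\'ia Trillos \cite{CGT}, which has close relatives in \cite{BIK19,CCS,MP}. We include proofs of both. It is suggested in \cite[Remark 2.3]{BS} that the latter construction should improve the admissible bandwidths in dimension two, and our proof confirms this.

For singular spaces, Belkin, Que, Wang and Zhou \cite{BQWZ} studied the pointwise behavior of graph Laplacians near intersections, and Lu \cite{Lu} approximated the spectra of spaces glued from manifolds of equal dimension. Garc\'ia Trillos, He and Li \cite{GHL} and Chen and Li \cite{CL} obtained spectral convergence rates on unions of manifolds, for graphs designed to have few edges between the components. Divol \cite{Div} compared empirical and population spectra at fixed bandwidth, under coarse doubling and Poincar\'e conditions.

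We know of no proof of the theorems below other than the one in \cite{BS}, and we keep several of its ideas. These are the change of unknown \eqref{eq:unknowns}, the use of edges between the manifolds to prevent concentration, the factor $\sqrt{\deg}$ in recovery sequences, the Lipschitz estimate of the cross term, and the reduction to zero trace in Lemma~\ref{lem:density}. Test functions vanishing near the intersection appear in a remark in \cite[Section 3.3]{BS}, where they are used when its codimension in $\M_2$ exceeds two.

\subsubsection{Nonlocal functionals}

Obtaining compactness and lower bounds for nonlocal energies by mollification goes back to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Pon}. Bouchitt\'e, Buttazzo and Seppecher \cite{BBS} defined Sobolev spaces on unions of manifolds as closures of smooth functions on the ambient space. See \cite{Cho} for trace conditions and decoupling in those spaces. Our test functions follow this point of view.

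\subsection*{Notation}

We write $B(x,r)$ for open Euclidean balls and $\mathbf 1_A$ for indicator functions. Constants $c,C>0$ may change from line to line but never depend on $n$ or $\eps$. Statements about sequences are understood for all large $n$. Integrals written without a measure are taken with respect to the sampling measure $\mu$ in each variable. Our $\Sigma$ and $\rho_i$ are called $\M^{(12)}$ and $\alpha^{(i)}\rho^{(i)}$ in \cite{BS}.

\section{Setup and main results}\label{sec:setup}

\subsection{Geometry}

Let $\M_1,\M_2\subset\R^N$ be compact smooth submanifolds without boundary, of dimensions $1\le d_1\le d_2$, and let $\M=\M_1\cup\M_2$. We assume that $\Sigma=\M_1\cap\M_2$ is a smooth submanifold without boundary, of dimension $d_{12}<d_1$. We call $\M$ \emph{coupled} if $d_1=d_2=d_{12}+1$. Otherwise $d_2-d_{12}\ge2$.

If $X$ is one of $\M_1,\M_2,\Sigma$ and $m$ is its dimension, then for $0<r\le1$
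\begin{equation}\label{eq:volume}
\vol_X(B(x,r))\le Cr^m\quad(x\in\R^N),\qquad \vol_X(B(x,r))\ge cr^m\quad(x\in X).
\end{equation}
We abbreviate $\vol_{\M_i}$ to $\vol_i$.

\begin{assumption}\label{ass:rho}
The probability measure $\mu$ has the form $\rho_1\vol_1+\rho_2\vol_2$, with $\rho_i$ continuous and positive on $\M_i$.
\end{assumption}

Since $\mu(\Sigma)=0$, a function $v\in L^2(\mu)$ is the same as a pair of functions on $\M_1$ and $\M_2$. Let $H^1(\M)$ be the space of pairs in $H^1(\M_1)\times H^1(\M_2)$ whose two traces on $\Sigma$ are required to agree if $\M$ is coupled.

\subsection{The random graph}

Let $V_n$ consist of $n$ independent samples from $\mu$, and let $\mu_n$ be their empirical measure. The edge between $x,y\in V_n$ has weight $\eta(|x-y|/\eps_n)$, and the degree of $x$ is
\[
\deg_n(x)=\frac1n\sum_{y\in V_n}\eta\Big(\frac{|x-y|}{\eps_n}\Big).
\]

\begin{assumption}\label{ass:eta}
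The profile $\eta:[0,\infty)\to[0,\infty)$ is non-increasing and has support $[0,1]$.
\end{assumption}

\begin{assumption}\label{ass:eps}
The bandwidths satisfy $\eps_n\to0$ and $n\eps_n^{d_2}/\log n\to\infty$.
\end{assumption}

For a profile $\zeta$ we define the moments
\[
\beta_i(\zeta)=\int_{\R^{d_i}}\zeta(|h|)\dd h,\qquad \sigma_i(\zeta)=\int_{\R^{d_i}}\zeta(|h|)\,h_1^2\dd h,
\]
and we set $\beta_i=\beta_i(\eta)$, $\sigma_i=\sigma_i(\eta)$. Without an index, $d$, $\rho$ and $\beta$ denote the functions equal to $d_i$, $\rho_i$ and $\beta_i$ on $\M_i\setminus\Sigma$.

\subsection{Discrete and limiting energies}

The normalized Dirichlet energy of $u:V_n\to\R$ is
\[
E_n(u)=\frac1{n^2\eps_n^2}\sum_{x,y\in V_n}\eta\Big(\frac{|x-y|}{\eps_n}\Big)\bigg|\frac{u(x)}{\sqrt{\deg_n(x)}}-\frac{u(y)}{\sqrt{\deg_n(y)}}\bigg|^2 .
\]
For $u\in L^2(\mu)$ put $v=u/\sqrt{\beta\rho}$ and define
\[
\E(u)=\sum_{i=1}^2\sigma_i\int_{\M_i}|\nabla_{\M_i}v|^2\rho_i^2\dd\vol_i\quad\text{if }v\in H^1(\M),
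\]
and $\E(u)=\infty$ otherwise. This is the limit functional of \cite{BS}. In particular $\beta_1=\beta_2$ in the coupled case, so the trace condition is a condition on $u/\sqrt\rho$.

\subsection{Main results}

Functions on $V_n$ are compared with functions on $\M$ in the $TL^2$ metric, which is recalled in Appendix~\ref{app:TL}.

\begin{theorem}[Compactness]\label{thm:compact}
Let Assumptions~\ref{ass:rho}--\ref{ass:eps} hold. With probability one, every sequence $u_n\in L^2(\mu_n)$ for which $E_n(u_n)$ and $\|u_n\|_{L^2(\mu_n)}$ are bounded has a subsequence converging in $TL^2$.
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let Assumptions~\ref{ass:rho}--\ref{ass:eps} hold. With probability one, the following are true for every $u\in L^2(\mu)$.
\begin{enumerate}
\item[(i)] If $u_n\to u$ in $TL^2$, then $\E(u)\le\liminf_n E_n(u_n)$.
\item[(ii)] There are $u_n\in L^2(\mu_n)$ with $u_n\to u$ in $TL^2$ and $\limsup_nE_n(u_n)\le\E(u)$.
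\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.1 and 2.2]{BS}. There it is assumed in addition that the intersection is nondegenerate, that the densities are Lipschitz, and that $\eta$ is continuous at $0$. The bandwidth condition of \cite{BS} is Assumption~\ref{ass:eps} when $d_2\ge3$. For $d_2=1$ and $d_2=2$ it is the stronger condition $\eps_n\gg(\log\log n/n)^{1/2}$ and $\eps_n\gg(\log n)^{3/4}n^{-1/2}$, respectively.
\end{remark}

\section{The nonlocal-to-local limit}\label{sec:nonlocal}

This section is deterministic. We keep Assumptions~\ref{ass:rho} and~\ref{ass:eta}, take any sequence $\eps_n\to0$, and extend $\eta$ by $\eta(0)$ to negative arguments. Let $K_n$ be symmetric Borel kernels on $\M\times\M$ such that, for some sequence $0\le s_n\to0$,
\begin{equation}\label{eq:K}
(1-s_n)\,\eta\Big(\frac{|x-y|}{\eps_n}+s_n\Big)\le K_n(x,y)\le(1+s_n)\,\eta\Big(\frac{|x-y|}{\eps_n}-s_n\Big).
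\end{equation}
These hypotheses pass to subsequences. Define
\[
D_n(x)=\int_\M K_n(x,y)\dd\mu(y),\qquad
\E_n(u)=\frac1{\eps_n^2}\int_\M\int_\M K_n(x,y)\bigg|\frac{u(x)}{\sqrt{D_n(x)}}-\frac{u(y)}{\sqrt{D_n(y)}}\bigg|^2 .
\]

\begin{theorem}\label{thm:NL}
The following hold, with convergence understood in $L^2(\mu)$.
\begin{enumerate}
\item[(i)] If $\E_n(u_n)$ and $\|u_n\|_{L^2(\mu)}$ are bounded, then $(u_n)$ has a convergent subsequence.
\item[(ii)] If $u_n\to u$, then $\E(u)\le\liminf_n\E_n(u_n)$.
\item[(iii)] Let $T_n:\M\to\M$ be Borel maps with $\sup|T_n-\id|=o(\eps_n)$, and let $u\in L^2(\mu)$. There are $g_n\in C_c^\infty(\R^N)$ such that $u_n=\sqrt{D_n}\,(g_n\circ T_n)$ satisfies $u_n\to u$ and $\limsup_n\E_n(u_n)\le\E(u)$.
\end{enumerate}
\end{theorem}

With $s_n=0$ and $T_n=\id$ this gives the nonlocal results \cite[Theorems 3.1 and 3.2]{BS}.

\subsection{Kernel estimates and smoothing}

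\begin{lemma}\label{lem:blowup}
Let $F$ be continuous and compactly supported on $\M_i\times\R^N$. As $\eps\to0$, uniformly in $x\in\M_i$,
\[
\eps^{-d_i}\int_{\M_i}F\Big(x,\frac{y-x}\eps\Big)\dd\mu(y)\longrightarrow\rho_i(x)\int_{T_x\M_i}F(x,h)\dd h .
\]
\end{lemma}

\begin{proof}
In a ball of fixed radius around $x$, the manifold is the graph of a map $q_x$ over its tangent space. By compactness, $|q_x(w)|\le C|w|^2$ and $|Dq_x(w)|\le C|w|$ uniformly in $x$. Substitute $y=x+\eps h+q_x(\eps h)$ with $h\in T_x\M_i$. Only bounded $h$ contribute, $(y-x)/\eps=h+O(\eps)$, and the Jacobian is $\eps^{d_i}(1+O(\eps))$. The claim follows from the uniform continuity of $F$ and $\rho_i$.
\end{proof}

To apply this lemma to $K_n$, we define for $0<s<1/2$
\[
\eta_s^\pm(t)=\frac{1\pm s}{s}\int_s^{2s}\eta(t\mp r)\dd r,\qquad t\ge0 .
\]
These profiles are continuous, non-increasing and positive at $0$. The support of $\eta_s^-$ lies in $[0,1]$, and that of $\eta_s^+$ in $[0,2]$. As $s\to0$ they converge boundedly and almost everywhere to $\eta$, so their moments converge to those of $\eta$. As soon as $s_n\le s$, \eqref{eq:K} gives
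\begin{equation}\label{eq:sandwich}
\eta_s^-(|x-y|/\eps_n)\le K_n(x,y)\le\eta_s^+(|x-y|/\eps_n).
\end{equation}

We split the degree according to the manifold on which the neighbors lie. For $x\in\M_i\setminus\Sigma$, write $\eps_n^{-d_i}D_n(x)=a_n(x)+b_n(x)$, where
\[
a_n(x)=\eps_n^{-d_i}\int_{\M_i}K_n(x,y)\dd\mu(y),\qquad b_n(x)=\eps_n^{-d_i}\int_{\M_{3-i}}K_n(x,y)\dd\mu(y).
\]
Using \eqref{eq:sandwich} and Lemma~\ref{lem:blowup}, and then letting $s\to0$, we get
\begin{equation}\label{eq:a}
a_n\to\beta\rho\quad\text{uniformly on }\M\setminus\Sigma .
\end{equation}
Let $A_n=\{x\in\M_1:\dist(x,\M_2)\le2\eps_n\}$. These sets shrink to the null set $\Sigma$. By \eqref{eq:sandwich}, \eqref{eq:volume} and $d_1\le d_2$, we therefore have
\begin{equation}\label{eq:b}
b_n\le C\,\mathbf 1_{A_n}\quad\text{on }\M_1\setminus\Sigma,\qquad \mu(A_n)\to0 .
\end{equation}
On $\M_2$ the functions $b_n$ need not be bounded, and we will not estimate them there.

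Next comes the smoothing operator of \cite{BIK14,GGHS}. Let $\zeta\not\equiv0$ be a continuous non-increasing profile supported in $[0,1]$. For $v\in L^2(\mu)$ and $x\in\M_i$, set
\[
k(h)=\int_{|h|}^\infty\zeta(t)\,t\dd t,\qquad
\Lambda^i_\eps v(x)=\frac{\int_{\M_i}k\big(\frac{y-x}\eps\big)v(y)\dd\mu(y)}{\int_{\M_i}k\big(\frac{y-x}\eps\big)\dd\mu(y)} .
\]
Then $k\in C^1_c(\R^N)$, $\nabla k(h)=-\zeta(|h|)h$ and $0\le k(h)\le\zeta(|h|)$. In particular $\Lambda_\eps^iv\in C^1(\M_i)$. Integration by parts gives $\int_{\R^{d_i}}k\dd h=-\int_{\R^{d_i}}h_1\partial_1k\dd h=\sigma_i(\zeta)$. So by Lemma~\ref{lem:blowup}, uniformly on $\M_i$,
\begin{equation}\label{eq:m}
m(x):=\eps^{-d_i}\int_{\M_i}k\Big(\frac{y-x}\eps\Big)\dd\mu(y)\longrightarrow\sigma_i(\zeta)\rho_i(x)>0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $G=\eps^{-d_i-2}\int_{\M_i}\int_{\M_i}\zeta(|x-y|/\eps)\,|v(x)-v(y)|^2$. As $\eps\to0$,
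\[
\int_{\M_i}|\Lambda^i_\eps v-v|^2\le C\eps^2G,\qquad
\sigma_i(\zeta)\int_{\M_i}|\nabla_{\M_i}\Lambda^i_\eps v|^2\rho_i^2\dd\vol_i\le(1+o(1))\,G,
\]
where $C$ and $o(1)$ do not depend on $v$.
\end{lemma}

\begin{proof}
Write $w=\Lambda_\eps^iv$ and $h=(y-x)/\eps$. All integrals below are over $y\in\M_i$. Let
\[
e(x)=\eps^{-d_i-2}\int\zeta(|h|)\,|v(y)-v(x)|^2,
\]
so that $G$ is the $\mu$-integral of $e$ over $\M_i$. Jensen's inequality and \eqref{eq:m} give $|w(x)-v(x)|^2\le C\eps^2e(x)$, which proves the first estimate.

Now differentiate the identity $\int k(h)\,(v(y)-w(x))=0$ in $x$, along a unit vector $\xi\in T_x\M_i$. Writing $v(y)-w(x)=(v(y)-v(x))+(v(x)-w(x))$, we find
\[
m(x)\,\partial_\xi w(x)=\eps^{-d_i}\int\zeta(|h|)(h\cdot\xi)\,\frac{v(y)-v(x)}\eps
+\frac{v(x)-w(x)}{\eps}\;\eps^{-d_i}\int\zeta(|h|)(h\cdot\xi).
\]
Apply Lemma~\ref{lem:blowup} to the components of $\zeta(|h|)\,h\otimes h$ and $\zeta(|h|)\,h$. Uniformly in $x$ and $\xi$,
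\[
\eps^{-d_i}\int\zeta(|h|)(h\cdot\xi)^2\to\sigma_i(\zeta)\rho_i(x),\qquad \eps^{-d_i}\int\zeta(|h|)(h\cdot\xi)\to0 .
\]
By the Cauchy--Schwarz inequality, the first term above is at most $(\sigma_i(\zeta)\rho_i+o(1))^{1/2}e^{1/2}$ in absolute value. The second is $o(1)\,e^{1/2}$. With \eqref{eq:m} this yields $\sigma_i(\zeta)\rho_i|\nabla_{\M_i}w|^2\le(1+o(1))\,e$, and we integrate against $\mu$.
\end{proof}

\subsection{Compactness}\label{sec:NLcompact}

With a sequence $u_n\in L^2(\mu)$ we always associate
\begin{equation}\label{eq:unknowns}
f_n=\frac{u_n}{\sqrt{D_n}},\qquad v_n=\eps_n^{d/2}f_n,\qquad\text{so that}\qquad u_n=\sqrt{a_n+b_n}\;v_n .
\end{equation}
The energy splits as $\E_n(u_n)=G_n^1+G_n^2+2X_n$, where
\begin{align*}
G_n^i&=\eps_n^{-d_i-2}\int_{\M_i}\int_{\M_i}K_n(x,y)\,|v_n(x)-v_n(y)|^2,\\
X_n&=\eps_n^{-2}\int_{\M_1}\int_{\M_2}K_n(x,y)\,|f_n(x)-f_n(y)|^2\dd\mu(y)\dd\mu(x).
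\end{align*}
The next lemma shows that no mass concentrates at $\Sigma$.

\begin{lemma}\label{lem:swap}
If $X_n$ is bounded and $v_n\to v$ in $L^2(\mu)$, then $u_n\to\sqrt{\beta\rho}\,v$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
We have $|u_n-\sqrt{a_n}\,v_n|^2\le b_nv_n^2$. By \eqref{eq:a}, it suffices to show that $I_n^i=\int_{\M_i}b_nv_n^2$ tends to zero for $i=1,2$. By \eqref{eq:b},
\[
I_n^1\le C\int_{A_n}v_n^2\le2C\int_\M|v_n-v|^2+2C\int_{A_n}v^2\to0 .
\]
The two quantities are integrals over the same pairs of points:
\[
I_n^1=\int_{\M_1}\int_{\M_2}K_n(x,y)f_n(x)^2\dd\mu(y)\dd\mu(x),\qquad
I_n^2=\int_{\M_1}\int_{\M_2}K_n(x,y)f_n(y)^2\dd\mu(y)\dd\mu(x).
\]
Since $f_n(y)^2\le2f_n(x)^2+2|f_n(x)-f_n(y)|^2$, it follows that $I_n^2\le2I_n^1+2\eps_n^2X_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NL}(i)]
By \eqref{eq:a} and \eqref{eq:unknowns}, $v_n$ is bounded in $L^2(\mu)$. Let $w_n^i=\Lambda^i_{\eps_n}v_n$, formed with the profile
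\begin{equation}\label{eq:zeta}
\zeta(t)=\eta^-_{1/4}(2t).
\end{equation}
Since $\zeta\le\eta_{1/4}^-$, \eqref{eq:sandwich} shows that the quantity $G$ in Lemma~\ref{lem:smooth} is at most $G_n^i$. Hence $w_n^i-v_n\to0$ in $L^2(\M_i)$, and $w_n^i$ is bounded in $H^1(\M_i)$. By Rellich's theorem, along a subsequence $w_n^i$ converges to some $v^i$ weakly in $H^1(\M_i)$ and strongly in $L^2(\M_i)$, for $i=1,2$. Thus $v_n\to v=(v^1,v^2)$ in $L^2(\mu)$, and Lemma~\ref{lem:swap} gives $u_n\to\sqrt{\beta\rho}\,v$.
\end{proof}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-liminf inequality}

\begin{proof}[Proof of Theorem~\ref{thm:NL}(ii)]
We may assume that the lower limit is finite and, after passing to a subsequence, that it is a limit. Pass to the further subsequence found in Section~\ref{sec:NLcompact}. Then $v_n\to v=u/\sqrt{\beta\rho}$ in $L^2(\mu)$, and $w_n^i\rightharpoonup v^i$ in $H^1(\M_i)$.

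\paragraph{Step 1, the gradient terms.}
Apply Lemma~\ref{lem:smooth} to $v_n$, this time with the profile $\eta_s^-$. The smoothed functions again converge to $v^i$ in $L^2(\M_i)$ and are bounded in $H^1(\M_i)$, so they converge weakly in $H^1(\M_i)$. By weak lower semicontinuity,
\[
\sum_{i=1}^2\sigma_i(\eta_s^-)\int_{\M_i}|\nabla_{\M_i}v^i|^2\rho_i^2\dd\vol_i\le\liminf_n\,(G_n^1+G_n^2)\le\lim_n\E_n(u_n).
\]
Letting $s\to0$ gives the claim, provided that $v\in H^1(\M)$.

\paragraph{Step 2, the trace condition.}
It remains to show that $v^1$ and $v^2$ have the same trace when $d_1=d_2=d$ and $d_{12}=d-1$. We return to the profile \eqref{eq:zeta} and its kernel $k$. Let $z\in\Sigma$, $x\in\M_1$ and $y\in\M_2$. One of $|x-z|$ and $|y-z|$ is at least $|x-y|/2$, so \eqref{eq:sandwich} gives
\[
k\Big(\frac{x-z}{\eps_n}\Big)\,k\Big(\frac{y-z}{\eps_n}\Big)\le\zeta(0)\,\mathbf 1_{B(x,\eps_n)}(z)\,\eta_{1/4}^-\Big(\frac{|x-y|}{\eps_n}\Big)\le C\,\mathbf 1_{B(x,\eps_n)}(z)\,K_n(x,y).
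\]
The difference $w_n^1(z)-w_n^2(z)$ is the average of $v_n(x)-v_n(y)$ with respect to the weight on the left. By Jensen's inequality and \eqref{eq:m},
\[
|w_n^1(z)-w_n^2(z)|^2\le C\eps_n^{-2d}\int_{\M_1}\int_{\M_2}\mathbf 1_{B(x,\eps_n)}(z)\,K_n(x,y)\,|v_n(x)-v_n(y)|^2\dd\mu(y)\dd\mu(x).
\]
We integrate over $z\in\Sigma$, using \eqref{eq:volume} and $v_n=\eps_n^{d/2}f_n$:
\[
\|w_n^1-w_n^2\|_{L^2(\Sigma)}^2\le C\eps_n^{-2d}\,\eps_n^{d-1}\,\eps_n^{d+2}X_n=C\eps_nX_n\to0 .
\]
The trace maps $H^1(\M_i)\to L^2(\Sigma)$ are bounded and linear, hence weakly continuous. So the traces of $v^1$ and $v^2$ agree.
\end{proof}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-limsup inequality}

Let $\lambda=1$ if $d_1=d_2$, and $\lambda=0$ if $d_1<d_2$. Our test functions form the space
\begin{equation}\label{eq:D}
\mathcal D=\Big\{\big(\phi|_{\M_1},\,(\lambda\phi+\psi)|_{\M_2}\big):\ \phi,\psi\in C_c^\infty(\R^N),\ \supp\psi\cap\M_1=\emptyset\Big\}\subset H^1(\M).
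\end{equation}
By Lemma~\ref{lem:density}, it is dense in $H^1(\M)$ and in $L^2(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:NL}(iii)]
Suppose first that $u=\sqrt{\beta\rho}\,v$ with $v\in\mathcal D$ given by $\phi$ and $\psi$. Take
\[
g_n=\eps_n^{-d_1/2}\phi+\eps_n^{-d_2/2}\psi,\qquad u_n=\sqrt{D_n}\,(g_n\circ T_n),
\]
so that $f_n=g_n\circ T_n$. For large $n$, the function $\psi\circ T_n$ vanishes within distance $2\eps_n$ of $\M_1$. In particular,
\[
v_n=\phi\circ T_n\ \text{ on }\M_1,\qquad v_n=\big(\eps_n^{(d_2-d_1)/2}\phi+\psi\big)\circ T_n\ \text{ on }\M_2 .
\]
Put $\phi_1=\phi$ and $\phi_2=\lambda\phi+\psi$. On $\M_i$, the function $v_n$ is the composition of $T_n$ with a function that tends to $\phi_i$ in $C^1(\R^N)$. Thus $v_n\to v$ uniformly on $\M\setminus\Sigma$.

\paragraph{Step 1, pairs within one manifold.}
Let $x,y\in\M_i$ with $K_n(x,y)>0$, and put $h=(y-x)/\eps_n$. Then $|h|\le2$ and $T_n(y)-T_n(x)=\eps_n(h+o(1))$. Hence, uniformly in such pairs,
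\[
v_n(y)-v_n(x)=\eps_n\big(\nabla\phi_i(x)\cdot h+o(1)\big).
\]
Use \eqref{eq:sandwich} and apply Lemma~\ref{lem:blowup} to $F(x,h)=\eta_s^+(|h|)(\nabla\phi_i(x)\cdot h)^2$. This gives
\[
\limsup_nG_n^i\le\sigma_i(\eta_s^+)\int_{\M_i}|\nabla_{\M_i}\phi_i|^2\rho_i^2\dd\vol_i .
\]
Letting $s\to0$, we obtain $\limsup_n(G_n^1+G_n^2)\le\E(u)$.

\paragraph{Step 2, pairs between the manifolds.}
Let $x\in\M_1$ and $y\in\M_2$ with $K_n(x,y)>0$. Then $\psi\circ T_n$ vanishes at both points. As $\phi$ is Lipschitz, $|f_n(x)-f_n(y)|^2\le C\eps_n^{2-d_1}$. By \eqref{eq:b},
\[
X_n\le C\eps_n^{-d_1}\int_{\M_1}\int_{\M_2}K_n=C\int_{\M_1}b_n\le C\mu(A_n)\to0 .
\]
Therefore $\limsup_n\E_n(u_n)\le\E(u)$, and $u_n\to u$ by Lemma~\ref{lem:swap}.

\paragraph{Step 3, general $u$.}
Approximate $u/\sqrt{\beta\rho}$ by elements of $\mathcal D$, in $H^1(\M)$ if $\E(u)<\infty$ and in $L^2(\mu)$ otherwise. This gives functions $u^j\to u$ with $\limsup_j\E(u^j)\le\E(u)$, each of which has a recovery sequence $(u_n^j)_n$ of the required form. Choose $n_1<n_2<\cdots$ so that $\|u_n^j-u^j\|_{L^2(\mu)}\le1/j$ and $\E_n(u_n^j)\le\E(u^j)+1/j$ for $n\ge n_j$. Then set $u_n=u_n^j$ for $n_j\le n<n_{j+1}$.
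\end{proof}

\section{Proofs of the main results for graph energies}\label{sec:graphs}

Randomness enters only through the following lemma, a version of the construction in \cite{CGT}.

\begin{lemma}\label{lem:cells}
Let Assumptions~\ref{ass:rho} and~\ref{ass:eps} hold. With probability one, for all large $n$ there are Borel maps $T_n:\M\to\M$ and $\theta_n:\M\to(0,\infty)$ such that
\[
(T_n)_\sharp(\theta_n\mu)=\mu_n,\qquad \sup|T_n-\id|=o(\eps_n),\qquad \sup|\theta_n-1|\to0 .
\]
\end{lemma}

\begin{proof}
Let $\delta_n$ be the geometric mean of $\eps_n$ and $(\log n/n)^{1/d_2}$. Then $\delta_n=o(\eps_n)$ and $L_n:=n\delta_n^{d_2}/\log n\to\infty$. Partition each $\M_i\setminus\Sigma$ into the Voronoi cells of a maximal $\delta_n$-separated subset of $\M_i$, breaking ties in a fixed order. Each cell $Q$ has diameter at most $2\delta_n$. Up to a null set, it contains the part of $\M_i$ within distance $\delta_n/2$ of its center. By \eqref{eq:volume}, $n\mu(Q)\ge cL_n\log n$. In particular, there are at most $n$ cells for large $n$.

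Chernoff's bound \cite[Corollary 2.3]{JLR} states that $\mathbb P(|Z-\mathbb EZ|\ge t\,\mathbb EZ)\le2\exp(-t^2\,\mathbb EZ/3)$ for a binomial variable $Z$ and $0<t<1$. Applied to $Z=n\mu_n(Q)$, it gives
\[
\mathbb P\Big(\max_Q\Big|\frac{\mu_n(Q)}{\mu(Q)}-1\Big|\ge t\Big)\le2n^{1-ct^2L_n/3},
\]
which is summable in $n$ for every fixed $t$. Define $\theta_n=\mu_n(Q)/\mu(Q)$ on $Q$. By the Borel--Cantelli lemma, $\theta_n\to1$ uniformly, almost surely.

Almost surely, the samples are also distinct and avoid $\Sigma$. Since $\mu$ has no atoms, we can cut each cell $Q$ into $n\mu_n(Q)$ Borel pieces of equal $\mu$-measure. Let $T_n$ send these pieces to the samples in $Q$, one piece to each sample. Every piece has $\theta_n\mu$-measure $1/n$, and $|T_n-\id|\le2\delta_n$. On the null set $\Sigma$, put $T_n=\id$ and $\theta_n=1$.
\end{proof}

\begin{remark}
The weight $\theta_n$ cannot always be omitted, and for this reason we do not use the exact transport maps of \cite[Remark 2.3]{BS}. Suppose that a curve $\M_1$ crosses a surface $\M_2$ transversally in finitely many points. If $T_\sharp\mu=\mu_n$ and $|T-\id|\le\delta$, then
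\[
\mu_n(\M_1)-\mu(\M_1)\le\mu\big(\{x\in\M_2:\dist(x,\M_1)\le\delta\}\big)\le C\delta^2 .
\]
By the central limit theorem, this forces $\delta\ge cn^{-1/4}$ with probability bounded away from zero, while $\eps_n$ may be much smaller.
\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:compact} and~\ref{thm:gamma}]
Fix an outcome for which Lemma~\ref{lem:cells} holds. Define
\[
K_n(x,y)=\theta_n(x)\theta_n(y)\,\eta\Big(\frac{|T_n(x)-T_n(y)|}{\eps_n}\Big),\qquad J_nu=\sqrt{\theta_n}\,(u\circ T_n)\quad\text{for }u\in L^2(\mu_n).
\]
Since $\eta$ is monotone, $K_n$ satisfies \eqref{eq:K}. The identity $(T_n)_\sharp(\theta_n\mu)=\mu_n$ gives $D_n=\theta_n\,(\deg_n\circ T_n)$ almost everywhere. Hence $J_nu/\sqrt{D_n}=(u/\sqrt{\deg_n})\circ T_n$, and
\begin{equation}\label{eq:exact}
\|J_nu\|_{L^2(\mu)}=\|u\|_{L^2(\mu_n)},\qquad \E_n(J_nu)=E_n(u).
\end{equation}
By Lemma~\ref{lem:TL}, $J_nu_n\to u$ in $L^2(\mu)$ implies $u_n\to u$ in $TL^2$.

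\paragraph{Compactness.} By \eqref{eq:exact}, Theorem~\ref{thm:NL}(i) applies to $J_nu_n$. This proves Theorem~\ref{thm:compact}.

\paragraph{Liminf inequality.} Let $u_n\to u$ in $TL^2$, so that the norms $\|u_n\|_{L^2(\mu_n)}$ are bounded. We may assume that $E_n(u_n)$ converges to a finite limit. By Theorem~\ref{thm:NL}(i), a subsequence of $J_nu_n$ converges in $L^2(\mu)$. Its limit is $u$, because $TL^2$ limits are unique. Now apply Theorem~\ref{thm:NL}(ii) and \eqref{eq:exact}.

\paragraph{Limsup inequality.} Take $g_n$ from Theorem~\ref{thm:NL}(iii), and let $u_n=\sqrt{\deg_n}\,g_n$ on $V_n$. Then $J_nu_n=\sqrt{D_n}\,(g_n\circ T_n)$. Hence $u_n\to u$ in $TL^2$, and $\limsup_nE_n(u_n)\le\E(u)$ by \eqref{eq:exact}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Convergence in \texorpdfstring{$TL^2$}{TL2}}\label{app:TL}

Following \cite{GTS16}, we say that $u_n\in L^2(\mu_n)$ converges to $u\in L^2(\mu)$ in $TL^2$ if
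\[
\inf_\pi\iint\big(|x-y|^2+|u(x)-u_n(y)|^2\big)\dd\pi(x,y)\to0,
\]
where $\pi$ ranges over the couplings of $\mu$ and $\mu_n$. The infimum is the squared $2$-Wasserstein distance between $(\id,u)_\sharp\mu$ and $(\id,u_n)_\sharp\mu_n$, so limits are unique. By the triangle inequality in $L^2(\pi)$, convergence implies $\|u_n\|_{L^2(\mu_n)}\to\|u\|_{L^2(\mu)}$.

\begin{lemma}\label{lem:TL}
Let $T_n$ and $\theta_n$ be as in Lemma~\ref{lem:cells}. If $\sqrt{\theta_n}\,(u_n\circ T_n)\to u$ in $L^2(\mu)$, then $u_n\to u$ in $TL^2$.
\end{lemma}

\begin{proof}
Let $\kappa_n=\sup|\theta_n-1|$. Since $\kappa_n\to0$, we have $u_n\circ T_n\to u$ in $L^2(\mu)$. The measure $\nu_n=(T_n)_\sharp\big((\theta_n-1+\kappa_n)\mu\big)$ has mass $\kappa_n$ and satisfies $0\le\nu_n\le2\kappa_n(T_n)_\sharp\mu$. Therefore
\[
\pi_n=(1-\kappa_n)(\id,T_n)_\sharp\mu+\mu\otimes\nu_n
\]
is a coupling of $\mu$ and $\mu_n$. With norms in $L^2(\mu)$, its cost is at most
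\[
\sup|T_n-\id|^2+\|u_n\circ T_n-u\|^2+2\kappa_n\big((\diam\M)^2+2\|u\|^2+2\|u_n\circ T_n\|^2\big)\to0 .\qedhere
\]
\end{proof}

\subsection{Density of the test functions}

We use the trace theorem in the following form. Let $X$ be a compact smooth manifold and $\Sigma\subset X$ a compact smooth hypersurface, both without boundary. Then $\Tr:H^1(X)\to H^{1/2}(\Sigma)$ is bounded and has a bounded right inverse $R$. Its kernel is the closure of $C_c^\infty(X\setminus\Sigma)$. This is the classical statement for smooth domains \cite[Chapter 1, Theorems 8.3 and 11.5]{LM}, applied in charts to the two sides of $\Sigma$ and patched with a partition of unity. If $\Sigma$ is a finite set, $H^{1/2}(\Sigma)$ means $\R^\Sigma$.

\begin{lemma}\label{lem:density}
The space $\mathcal D$ defined in \eqref{eq:D} is dense in $H^1(\M)$ and in $L^2(\mu)$.
\end{lemma}

\begin{proof}
The space $H^1(\M)$ contains all smooth functions supported away from $\Sigma$, so it is dense in $L^2(\mu)$. Only the first claim therefore needs proof.

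Let $Z$ be the closure of $C_c^\infty(\M_2\setminus\Sigma)$ in $H^1(\M_2)$. A function in $C_c^\infty(\M_2\setminus\Sigma)$ has compact support disjoint from $\M_1$, so it extends to a function $\psi$ as in \eqref{eq:D}. Given $(v^1,v^2)\in H^1(\M)$, choose $\phi^j\in C_c^\infty(\R^N)$ with $\phi^j\to v^1$ in $H^1(\M_1)$. It suffices to show that the distance in $H^1(\M_2)$ from $z^j=v^2-\lambda\phi^j$ to $Z$ tends to zero.

\paragraph{Case 1, $\M$ is coupled.}
Here $\lambda=1$ and $z^j-R\Tr z^j\in Z$. The traces of $v^1$ and $v^2$ agree, so $\Tr z^j$ is also the trace of $v^1-\phi^j$ taken from $\M_1$. Hence
\[
\dist(z^j,Z)\le C\|\Tr z^j\|_{H^{1/2}(\Sigma)}\le C\|v^1-\phi^j\|_{H^1(\M_1)}\to0 .
\]

\paragraph{Case 2, $d_2-d_{12}\ge2$.}
We show that $Z=H^1(\M_2)$. Let $w\in C^\infty(\M_2)$ and $\chi_r=\min\{1,(\dist(\cdot,\Sigma)/r-1)_+\}$. The function $\chi_rw$ is Lipschitz and vanishes near $\Sigma$, so it lies in $Z$ by mollification. By \eqref{eq:volume}, $\Sigma$ can be covered by $Cr^{-d_{12}}$ balls of radius $r$, and so its $2r$-neighborhood in $\M_2$ has volume at most $Cr^{d_2-d_{12}}\le Cr^2$. Since $|\nabla\chi_r|\le1/r$, the functions $\chi_rw$ stay bounded in $H^1(\M_2)$ as $r\to0$. They converge to $w$ in $L^2(\M_2)$, hence weakly in $H^1(\M_2)$. The closed subspace $Z$ is weakly closed, so $w\in Z$. As smooth functions are dense in $H^1(\M_2)$, this completes the proof.
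\end{proof}

\end{document}
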